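\documentclass{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[dvipsnames]{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\newenvironment{sqremark}{\begin{remark}}{\hfill{\tiny$\blacksquare$}\end{remark}}
\newenvironment{sqexample}{\begin{example}}{\hfill{\tiny$\blacksquare$}\end{example}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
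\newcommand{\K}{\mathcal{K}}
\newcommand{\word}[1]{{\color{NavyBlue}\mathbf{#1}}}
\newcommand{\ew}{{\color{NavyBlue}\varnothing}}
\newcommand{\wv}{\word{v}}
\newcommand{\one}{\word{1}}
\newcommand{\two}{\word{2}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bff}{\bm{f}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bi}{\bm{\iota}}
\newcommand{\sig}{\widehat{\mathbb{W}}}
\newcommand{\ev}[2][t]{\langle #2,\sig_{#1}\rangle}
\newcommand{\shu}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{Sharp signature representations of linear Volterra and delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the solution of a scalar linear stochastic Volterra or delay equation is a series, with constant coefficients, in the signature of the time-augmented Brownian motion. For non-degenerate equations, this happens on $[0,T]$ if and only if the kernels are power series whose coefficients satisfy an explicit summability condition at $T$. Degenerate equations are characterized as well. The converse assumes only almost sure convergence, and rests on an identity theorem for signature series. When the coefficients may depend on time, we construct a representation for all square-integrable kernels, multiplicative noise included. For the fractional kernel its truncation error at level $M$ is of order $M^{-2H}$, which is optimal.
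\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60L10, 60H20, 60G22, 41A25
\item[Keywords:] Signatures, stochastic Volterra equations, delay equations, stochastic Taylor series, fractional kernels.
\end{description}

\section{Introduction}

Let $W$ be a Brownian motion and $\sig$ the Stratonovich signature of $(t,W_t)$. We study the Volterra equation
\begin{equation}\label{eq:vol}
Y_t=y+\int_0^tK_1(t-s)(a_1+b_1Y_s)\dd s+\int_0^tK_2(t-s)(a_2+b_2Y_s)\dd W_s
\end{equation}
and the delay equation
\begin{equation}\label{eq:del}
\mathrm{d}Z_t=\big(a_1+b_1Z_t+(K_1*Z)_t\big)\dd t+\big(a_2+b_2Z_t+(K_2*Z)_t\big)\dd W_t,\qquad Z_0=z,
\end{equation}
where $*$ is convolution on $\R_+$. We ask for which kernels the solution can be written as
\begin{equation}\label{eq:rep}
\ev{\bell},\qquad t\in[0,T],
\end{equation}
for a deterministic sequence of tensors $\bell$. Abi Jaber, G\'erard and Huang \cite[Theorems 4.2 and 4.4]{AGH} found an algebraic formula for $\bell$. They proved \eqref{eq:rep} for \eqref{eq:vol} when the kernels are Laplace transforms of compactly supported measures, and for \eqref{eq:del} when they are finite sums of exponentials. All these kernels are entire functions of exponential type.

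\medskip
Our main result is a necessary and sufficient condition. For $\theta\ge0$, write $K\in\K_\theta(T)$ if
\[
K(t)=\sum_{n\ge0}\gamma_nt^n\quad\text{for a.e. }t\in(0,T),\qquad\text{with}\qquad\sum_{n\ge0}\frac{|\gamma_n|\,T^n}{(n+1)^\theta}<\infty .
\]
Assuming only the integrability needed to solve the equations, we prove the following.
\begin{itemize}
\item \textbf{The Volterra case.} If $a_i+b_iy\ne0$ for $i=1,2$, then $Y$ has the form \eqref{eq:rep} if and only if $K_1\in\K_1(T)$ and $K_2\in\K_{1/2}(T)$.
\item \textbf{The delay case.} If $z\neq0$ and $a_2+b_2z\ne0$, then $Z$ has the form \eqref{eq:rep} if and only if $K_1\in\K_2(T)$ and $K_2\in\K_{3/2}(T)$.
\end{itemize}
Both statements follow from Theorem~\ref{thm:main}, which covers all values of the parameters. For example, in the Volterra case with the kernel $(\varepsilon+t)^{H-1/2}$, $H\in(0,1)\setminus\{\frac12\}$, a representation exists exactly when $T\le\varepsilon$. For the fractional kernel there is none on any interval. We prove sufficiency also for systems driven by several Brownian motions. Necessity is proved for the scalar equations only.

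\medskip
\textbf{Our strategy.} The converse is the harder direction, because the series is only assumed to converge almost surely, so that its chaos components cannot be summed separately.
\begin{enumerate}
\item Brownian scaling and the Remez inequality show that a convergent signature series is also an asymptotic expansion as $t\downarrow0$. Hence its coefficients are unique.
\item The linear equation upgrades this expansion from probability to $L^2$. The first three chaos components then provide formal Taylor series for the kernels, and these determine $\bell$.
\item On average, a high level of $\bell$ is dominated by four words which are linear in the Taylor coefficients of that level. Their sum is a quadratic Gaussian polynomial, and anti-concentration turns almost sure convergence into summability of the coefficients.
\end{enumerate}

Kernels that fail the criterion call for time-dependent coefficients $\bell_t$. In \cite[Theorem 4.5]{AGH} these are obtained for Gaussian processes whose kernel has a suitably convergent Taylor series at each $t>0$. Theorem~\ref{thm:td} gives them for every linear Volterra system. For the fractional kernel, Corollary~\ref{cor:frac} gives the truncation error $M^{-2H}$ and shows that no choice of coefficients does better.

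\medskip
\textbf{Motivation.} Representations such as \eqref{eq:rep} lead to simulation schemes and moment formulas \cite{AGH}, and similar series now appear in transform methods \cite{AASaffine}, control \cite{AAScontrol} and backward equations \cite{BBRRT}. In such applications one needs to know on which horizon the series converges, and whether divergence could be cured by choosing other coefficients. Our results answer both questions for \eqref{eq:vol} and \eqref{eq:del}.

\medskip
\textbf{Related literature.} Convergence criteria for stochastic Taylor series of Markovian equations go back to Ben Arous \cite{BA}. The closest work after \cite{AGH} is that of Abi Jaber, Bastide, P\'echeul and Rey \cite{ABPR}, who obtain sharp truncation rates under a factorial growth condition on $\bell$. This condition gives convergence on every horizon, so in the setting of Theorem~\ref{thm:vol} it reaches only entire kernels. At the boundary of their class, they treat the Gaussian shifted Riemann--Liouville process and give an example that diverges beyond a finite horizon. Polynomial, exponential and shifted fractional kernels also appear in \cite[Section 5.2]{AAScontrol}. Expansions for singular kernels, and for nonlinear equations, are available if one builds the kernel into the iterated integrals \cite{Ham,HHPT,CHPP}; here we keep the usual signature. We know of no earlier necessary condition on the kernels.

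For deterministic controls, the uniqueness of generating series is classical \cite{Fli}. Linear independence of finitely many stochastic signature coordinates is studied in \cite{BJA}. Approximation by finite linear functionals of $\sig$ is treated in \cite{CP} and, with rates obtained from polynomial approximation of chaos kernels, in \cite{HSSWZ}. Legendre expansions of fractional Brownian motion are used in \cite{Ryb}.

\medskip
\textbf{Outline.} Section~\ref{sec:prel} fixes notation. Section~\ref{sec:inf} contains the estimates for infinite series and the identity theorem. The representation theorems are stated in Section~\ref{sec:rep} and proved in Sections~\ref{sec:pfmain}--\ref{sec:pftd}. An elementary lemma is left to the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Tensor algebra and signature}

We mostly follow the notation of \cite{AGH}. Let $W^1_t=t$, and let $W^2,\dots,W^d$ be independent Brownian motions. For \eqref{eq:vol} and \eqref{eq:del} we have $d=2$ and $W=W^2$. Words $\wv$ are formed from the letters $\one,\dots,\word{d}$, and $\ew$ is the empty word. The signature is defined by $\sig^{\ew}=1$ and $\sig^{\word{vi}}_t=\int_0^t\sig_s^{\wv}\circ\mathrm{d}W^i_s$.

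Formal series $\bell=\sum_{\wv}\bell^{\wv}\wv$ are multiplied by concatenation, and $\shu$ is the shuffle product. We write $\bell^{[n]}$ for the part of $\bell$ carried by words of length $n$, and similarly $\bell^{<n}$, $\bell^{\le n}$. We set $\bell|_{\word{j}}=\sum_{\wv}\bell^{\word{vj}}\wv$. If $\bq^{\ew}=0$, then $(\ew-\bq)^{-1}=\sum_{n\geq0}\bq^n$. For a finite series, $\ev{\bu}=\sum_{\wv}\bu^{\wv}\sig_t^{\wv}$.

Let $|\wv|$ be the length of $\wv$ and $|\wv|_W$ its number of letters other than $\one$. The \emph{weight} of $\wv$ is
\[
\alpha(\wv)=|\wv|-\tfrac12|\wv|_W\in\big[\tfrac12|\wv|,|\wv|\big].
\]
By Brownian scaling, $(\sig^{\wv}_{ct})_{\wv}$ has the law of $(c^{\alpha(\wv)}\sig_t^{\wv})_{\wv}$. Put $e_\alpha(t)=t^\alpha/\Gamma(\alpha+1)$, and
\[
I_1\bu=\bu\one,\qquad I_j\bu=\bu\word{j}-\tfrac12(\bu|_{\word{j}})\one,\quad j\ge2.
\]
The It\^o--Stratonovich formula and Fubini's theorem give, for finite $\bu$,
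\begin{equation}\label{eq:ito}
\ev{(I_i\bu)\one^n}=\int_0^te_n(t-s)\ev[s]{\bu}\dd W^i_s .
\end{equation}
Converting to It\^o integrals also gives the following fact, for $d=2$. The variable $\sig^{\wv}_t$ has chaos components of order $k\le|\wv|_W$ only. Its $k$-th kernel on $\{t_1<\dots<t_k<t\}$ is zero, or a homogeneous polynomial of degree $\alpha(\wv)-k/2$ in the gaps $t_1,t_2-t_1,\dots,t-t_k$. This degree is at most $|\wv|-k$.

\subsection{Linear Volterra systems}

For $p\ge2$, let $B_p\geq1$ be a constant such that $\|\sup_{s\le t}|\int_0^sX\dd W^j|\|_p\le B_p(\int_0^t\|X_s\|_p^2\dd s)^{1/2}$. We consider systems
\begin{equation}\label{eq:sys}
Y_t=g(t)+\sum_{i=1}^d\int_0^tY_sK_i(t-s)\dd W^i_s,\qquad t\le T.
\end{equation}
Here $Y$ and $g$ are row vectors, $g$ is continuous, and the kernels are square matrices with $K_1\in L^1(0,T)$ and $K_j\in L^2(0,T)$ for $j\ge2$. For the norm $\sup_{t\le T}e^{-\beta t}\|X_t\|_p$, the integral operator in \eqref{eq:sys} has norm at most
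\begin{equation}\label{eq:contr}
\|e^{-\beta\cdot}K_1\|_{L^1}+B_p\sum_{j\ge2}\|e^{-\beta\cdot}K_j\|_{L^2},
\end{equation}
which tends to $0$ as $\beta\to\infty$. So there is a solution bounded in every $L^p$, unique up to modification. It is continuous in $L^2(\P)$, by continuity of translations. Equations \eqref{eq:vol} and \eqref{eq:del} are of this form, for the vectors $(1,Y)$ and $(1,Z,K_1*Z,K_2*Z)$.

\subsection{Classical inequalities}

Log-convexity of $\Gamma$ gives $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ for $x>0$. It also shows that $e_{\alpha+\beta}(t)/e_\alpha(t)$ is non-increasing in $\alpha\ge0$ for each $\beta\geq0$. In particular, for $\alpha,\beta\ge0$,
\begin{equation}\label{eq:gamma}
e_{\alpha+\beta}\le e_\alpha e_\beta,\qquad\|e_\alpha\|_{L^2(0,t)}\le e_{\alpha+1/2}(t).
\end{equation}
We also use three published results.
\begin{itemize}
\item \emph{Remez} \cite[Section 5.1]{BE}. If $q$ is a polynomial of degree at most $n$ and $S\subset[0,1]$ has measure $|S|>0$, then $\sup_{[0,1]}|q|\le(4/|S|)^n\sup_S|q|$.
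\item \emph{Hypercontractivity} \cite[Chapter 5]{Jan}. In the $k$-th Wiener chaos, $\|G\|_4\le3^{k/2}\|G\|_2$.
\item \emph{Carbery--Wright} \cite[Theorem 8]{CW}. If $G\ne0$ is a polynomial of degree at most $2$ in jointly Gaussian variables, then $\P(|G|\le\delta\|G\|_2)\le C\sqrt\delta$ for all $\delta>0$, with $C$ universal. By approximation in $L^2$, this holds for any non-zero sum of chaos components of order at most $2$.
\end{itemize}

\section{Infinite linear combinations of signature elements}\label{sec:inf}

\begin{definition}\label{def:rep}
A series $\bell$ \emph{represents} a process $Y$ on $[0,T]$ if, for each $t\in[0,T]$, almost surely
\[
\sum_{n\ge0}|\ev{\bell^{[n]}}|<\infty\qquad\text{and}\qquad Y_t=\ev{\bell}:=\sum_{n\ge0}\ev{\bell^{[n]}}.
\]
We then say that $Y$ has a \emph{time-independent representation}. A \emph{time-dependent representation} is defined in the same way, with $\bell_t$ in place of $\bell$ and $t\in(0,T]$.
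\end{definition}

The null set may depend on $t$, so this asks less than membership of the admissible class $\mathcal A$ of \cite{AGH}. The time-independent series that we construct converge in a much stronger sense.

\subsection{The space \texorpdfstring{$\B_T$}{B} and moment estimates}

Let $\B_T$ be the set of series, possibly with vector or matrix coefficients, such that
\[
\|\bell\|_{\lambda,T}:=\sum_{\wv}|\bell^{\wv}|\,\lambda^{|\wv|_W}e_{\alpha(\wv)}(T)<\infty\qquad\text{for all }\lambda\ge1.
\]
The next bound is a variant of the estimates of \cite{BA} and \cite[Section 3.2]{AGH}. It is important that the letter $\one$ costs no constant.

\begin{proposition}\label{prop:mom}
For $p\geq2$ and $\lambda_p=B_p+1$, we have $\|\sup_{s\le t}|\sig^{\wv}_s|\|_p\le\lambda_p^{|\wv|_W}e_{\alpha(\wv)}(t)$.
\end{proposition}

\begin{proof}
We use induction on $|\wv|$. Appending $\one$ integrates $e_\alpha$ to $e_{\alpha+1}$. Suppose that $\wv=\word{uj}$ with $j\ge2$, and let $k=|\wv|_W$. By \eqref{eq:gamma}, the It\^o integral of $\sig^{\word{u}}$ contributes at most $B_p\lambda_p^{k-1}e_{\alpha(\wv)}(t)$. If $\word{u}=\word{wj}$, there is also the correction $\frac12\sig^{\word{w1}}$, which contributes at most $\frac12\lambda_p^{k-2}e_{\alpha(\wv)}(t)$. The sum is at most $\lambda_p^ke_{\alpha(\wv)}(t)$.
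\end{proof}

Thus, for $\bell\in\B_T$, the variable $\sum_{\wv}|\bell^{\wv}|\sup_{t\le T}|\sig^{\wv}_t|$ belongs to every $L^p$. In particular $\bell\in\mathcal A$, and $\ev{\bell}$ is continuous, pathwise and in $L^p$. Moreover,
\begin{equation}\label{eq:tail}
\|\ev{\bell-\bell^{<N}}\|_p\le(t/T)^{N/2}\|\bell\|_{\lambda_p,T},\qquad t\le T.
\end{equation}

\begin{proposition}\label{prop:alg}
The space $\B_T$ is closed under concatenation. If $\bq\in\B_T$ and $\bq^{\ew}=0$, then $(\ew-\bq)^{-1}\in\B_T$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:gamma}. Let $\varpi_\alpha$ be the measure on $[0,\infty)$ with distribution function $e_\alpha$, so that $\varpi_0=\delta_0$ and $\varpi_\alpha*\varpi_{\alpha'}=\varpi_{\alpha+\alpha'}$. The norm
\[
\sum_{\wv}|\bell^{\wv}|\lambda^{|\wv|_W}\int_{[0,T]}e^{-\beta s}\varpi_{\alpha(\wv)}(\mathrm{d}s)
\]
is submultiplicative and equivalent to $\|\cdot\|_{\lambda,T}$. Its value at $\bq$ tends to $0$ as $\beta\to\infty$, by dominated convergence. Hence the geometric series converges.
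\end{proof}

\subsection{An identity theorem}

\begin{lemma}\label{lem:abel}
If $\bell$ represents a process on $[0,T]$, then for each $N$ the variables
\[
t^{-N/2}\sum_{n\ge N}|\ev{\bell^{[n]}}|,\qquad0<t\le T/64^2,
\]
are bounded in probability.
\end{lemma}

\begin{proof}
The random polynomial $q_n(s)=\sum_{|\wv|=n}\bell^{\wv}s^{2\alpha(\wv)-n}\sig_T^{\wv}$ has degree at most $n$. For each $s\in(0,1]$, the sequence $(s^nq_n(s))_n$ has the law of $(\ev[s^2T]{\bell^{[n]}})_n$, so it is almost surely bounded. By Fubini's theorem, for almost every $\omega$ it is bounded for almost every $s$. For such an $\omega$, there are $M<\infty$ and a set $S\subset[\frac12,1]$ of measure at least $\frac14$ on which $|q_n|\le M2^n$ for all $n$. By the Remez inequality,
\[
M_*:=\sup_n32^{-n}\sup_{[0,1]}|q_n|<\infty\quad\text{a.s.}
\]
For $s\le1/64$ we get $\sum_{n\ge N}s^n|q_n(s)|\le2M_*(32s)^N$, and the equality in law concludes the proof.
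\end{proof}

\begin{lemma}\label{lem:finite}
Let $\bu$ be finite. If $t^{-\gamma}\ev{\bu}\to0$ in probability along some sequence $t\downarrow0$, then $\bu^{\wv}=0$ whenever $\alpha(\wv)\le\gamma$. In particular, if $\int_0^\tau\E\ev{\bu}^2\dd t=O(\tau^N)$, then $\bu^{\wv}=0$ whenever $\alpha(\wv)<(N-1)/2$.
\end{lemma}

\begin{proof}
Suppose that the least weight $a$ occurring in $\bu$ satisfies $a\le\gamma$, and let $\bu_a\neq0$ be the part of weight $a$. By scaling, $t^{-a}\ev{\bu}$ converges in law to $\ev[1]{\bu_a}$, which must therefore vanish. By scaling and continuity, the process $\ev[]{\bu_a}$ vanishes identically.

This contradicts the well-known linear independence of the coordinate processes, whose proof we recall. If $\bu$ is finite and $\ev[]{\bu}\equiv0$, then $\bu^{\ew}=0$, and the martingale part gives $\ev[]{\bu|_{\word{j}}}\equiv0$ for $j\ge2$. By induction on the length, $\bu|_{\word{j}}=0$. The drift then gives $\ev[]{\bu|_{\one}}\equiv0$, and so $\bu|_{\one}=0$.

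For the last claim, choose $t\in(\tau/2,\tau)$ with $\E\ev{\bu}^2=O(\tau^{N-1})$.
\end{proof}

\begin{theorem}[Identity theorem]\label{thm:id}
Let $T>0$. A process has at most one time-independent representation on $[0,T]$.
\end{theorem}

\begin{proof}
Suppose that $\bell$ represents $0$. By Lemma~\ref{lem:abel}, $t^{-N/2}\ev{\bell^{<N}}$ is bounded in probability near $0$. By Lemma~\ref{lem:finite}, $\bell^{\wv}=0$ when $\alpha(\wv)<N/2$. Since $N$ is arbitrary, $\bell=0$.
\end{proof}

\subsection{The spaces \texorpdfstring{$\K_\theta$}{K} and linear systems}

To a power series $f=\sum_nf^{(n)}(0)e_n$ we attach the series $\bff=\sum_nf^{(n)}(0)\one^n$. Bold letters always have this meaning, so that $\bk_i$ is attached to $K_i$. The summability condition defining $\K_\theta(T)$ is equivalent to
\[
\sum_{n\ge0}|f^{(n)}(0)|\,e_{n+\theta}(T)<\infty,
\]
and we write $\bff\in\K_\theta(T)$ when a formal series in the letter $\one$ satisfies it. We will use the following rules, which come from \eqref{eq:gamma} and Proposition~\ref{prop:alg}.
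\begin{itemize}
\item $\K_\theta(T)$ increases with $\theta$, and $\K_\theta(T)\subset\K_0(t)$ for $t<T$.
\item The series attached to $f*h$ is $\one\bff\bm h$, and $\one\bff\in\K_\theta(T)$ if and only if $\bff\in\K_{\theta+1}(T)$.
\item $\K_0(T)\K_\theta(T)\subset\K_\theta(T)$, and a series in $\K_0(T)$ with non-zero constant term has its inverse in $\K_0(T)$.
\end{itemize}

\begin{proposition}\label{prop:sys}
In \eqref{eq:sys}, suppose that the entries of $g$ are in $\K_0(T)$, those of $K_1$ in $\K_1(T)$, and those of $K_j$, $j\ge2$, in $\K_{1/2}(T)$. Then $Y$ is represented on $[0,T]$ by
\[
\bell=\bg(\ew-\bq)^{-1}\in\B_T,\qquad\bq=\one\bk_1+\sum_{j\ge2}\big(\word{j}-\tfrac12K_j(0)\one\big)\bk_j .
\]
\end{proposition}

\begin{proof}
The hypotheses give $\bg,\bq\in\B_T$, so $\bell\in\B_T$. From $\bell=\bg+\bell\bq$ we read off $\bell|_{\word{j}}=\bell K_j(0)$ for $j\geq2$. Therefore
\[
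\bell=\bg+\sum_{i=1}^d(I_i\bell)\bk_i .
\]
By \eqref{eq:gamma}, we have $\|(I_i\bu)\one^n\|_{\lambda,T}\le2\lambda\|\bu\|_{\lambda,T}\,e_{n+\theta_i}(T)$, where $\theta_1=1$ and $\theta_j=\frac12$ for $j\geq2$. So \eqref{eq:ito} extends to $\bu=\bell$ by truncation. Multiply it by $K_i^{(n)}(0)$ and sum over $n$. Both sides converge in $L^2(\P)$, since $\|e_n\|_{L^1(0,T)}=e_{n+1}(T)$ and $\|e_n\|_{L^2(0,T)}\le e_{n+1/2}(T)$. Hence $\ev[]{\bell}$ solves \eqref{eq:sys}.
\end{proof}

\section{Signature representations of path-dependent processes}\label{sec:rep}

In Sections~\ref{sec:vol}--\ref{sec:gen} we take $d=2$. The formulas for $\bell$ in the first two theorems are those of \cite{AGH}, written in terms of Taylor coefficients. What is new is their exact range of validity, and the fact that no other series can extend it.

\subsection{Linear Volterra equations}\label{sec:vol}

\begin{theorem}\label{thm:vol}
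Let $K_1\in L^1(0,T)$ and $K_2\in L^2(0,T)$, and assume that $c_i:=a_i+b_iy\ne0$ for $i=1,2$. The solution of \eqref{eq:vol} has a time-independent representation on $[0,T]$ if and only if
\begin{equation}\label{eq:condvol}
K_1\in\K_1(T)\qquad\text{and}\qquad K_2\in\K_{1/2}(T).
\end{equation}
The representation is then unique, belongs to $\B_T$, and is given by $\bell=\bp(\ew-\bq)^{-1}$, where
\begin{equation}\label{eq:pq}
\bp=y\ew+a_1\one\bk_1+a_2\bi\bk_2,\qquad\bq=b_1\one\bk_1+b_2\bi\bk_2,\qquad\bi=\two-\tfrac12b_2K_2(0)\one .
\end{equation}
Moreover, suppose only that $K_1,K_2$ are analytic at $0$. Define $\bell$ by \eqref{eq:pq}, and let $R\in(0,\infty]$ be the smaller of the two radii of convergence. Then, for every $t>0$,
\begin{equation}\label{eq:CH}
\limsup_{n\to\infty}|\ev{\bell^{[n]}}|^{1/n}=t/R\quad\text{a.s.}
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:pfvol}. Sufficiency of \eqref{eq:condvol} does not require $c_1c_2\ne0$.

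\begin{sqexample}[Fractional kernels]
For $\varepsilon>0$ and $\gamma\in\R\setminus\N$, the $n$-th Taylor coefficient of $(\varepsilon+t)^\gamma$ is of order $\varepsilon^{-n}n^{-\gamma-1}$. This kernel is thus in $\K_\theta(T)$ exactly when $T<\varepsilon$, or $T=\varepsilon$ and $\gamma>-\theta$. Let $c_1c_2\ne0$ and $H\in(0,1)\setminus\{\frac12\}$. For $K_1=K_2=(\varepsilon+t)^{H-1/2}$, a time-independent representation exists if and only if $T\le\varepsilon$, although the kernel is real analytic on $[0,\infty)$. For $\varepsilon=0$ it exists for no $T>0$.
\end{sqexample}

\begin{sqremark}
Some non-degeneracy is needed for a criterion of the form \eqref{eq:condvol}. If $c_1=0$, $K_1$ is arbitrary and $K_2(t)=1-b_1\int_0^tK_1$, then \eqref{eq:redvol} below gives $\mathrm{d}Y=(a_2+b_2Y)\dd W$. This process has a representation on every interval.
\end{sqremark}

\subsection{Linear delay equations}

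\begin{theorem}\label{thm:del}
Let $K_1,K_2\in L^1(0,T)$, and assume that $z\ne0$ and $a_2+b_2z\ne0$. The solution of \eqref{eq:del} has a time-independent representation on $[0,T]$ if and only if
\[
K_1\in\K_2(T)\qquad\text{and}\qquad K_2\in\K_{3/2}(T).
\]
The representation is then unique, belongs to $\B_T$, and is given by $\bell=\bp(\ew-\bq)^{-1}$, where
\[
\bp=z\ew+a_1\one+a_2\bi,\qquad\bq=(b_1\ew+\one\bk_1)\one+(b_2\ew+\one\bk_2)\bi,\qquad\bi=\two-\tfrac12b_2\one .
\]
\end{theorem}

The proof is also in Section~\ref{sec:pfvol}.

\subsection{The general criterion}\label{sec:gen}

For continuous $g,\sigma$ on $[0,T]$ and $F,K\in L^2(0,T)$, consider
\begin{equation}\label{eq:gen}
V_t=\sigma(t)+\int_0^tF(t-s)V_s\dd W_s,\qquad Y_t=g(t)+\int_0^tK(t-s)V_s\dd W_s .
\end{equation}
Both equations take this form, for all values of their parameters, with $V$ their diffusion coefficient. This follows from variation of constants \cite[Chapters 2 and 3]{GLS} and the stochastic Fubini theorem. For \eqref{eq:vol}, let $r\in L^1(0,T)$ solve $r=K_1+b_1K_1*r$. Then
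\begin{equation}\label{eq:redvol}
g=y+c_1\int_0^\cdot r,\qquad K=K_2+b_1r*K_2,\qquad\sigma=a_2+b_2g,\qquad F=b_2K.
\end{equation}
For \eqref{eq:del}, let $\rho\in C^1$ solve $\rho'=b_1\rho+K_1*\rho$ with $\rho(0)=1$. Then $Z=Y$ with
\begin{equation}\label{eq:reddel}
g=z\rho+a_1\int_0^\cdot\rho,\qquad K=\rho,\qquad\sigma=a_2+b_2g+K_2*g,\qquad F=b_2\rho+K_2*\rho.
\end{equation}

\begin{theorem}\label{thm:main}
The process $Y$ in \eqref{eq:gen} has a time-independent representation on $[0,T]$ if and only if $g\in\K_0(T)$ and one of the following holds:
\begin{enumerate}[label=\normalfont(\textbf{\alph*})]
\item $Y$ is deterministic;
\item there are integers $\nu,\mu\geq0$ such that
\[
\sigma\in\K_{\mu+1/2}(T),\qquad K\in\K_{\nu+1/2}(T),\qquad F\in\K_{\nu+\mu+1}(T),
\]
and the power series $\sigma$ and $K$ vanish at $0$ to the exact orders $\nu$ and $\mu$.
\end{enumerate}
The representation is unique and belongs to $\B_T$. It is $\bg$ in case {\normalfont(\textbf{a})}. In case {\normalfont(\textbf{b})} it is
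\begin{equation}\label{eq:ell}
\bell=\bg+\sum_{l\ge0}\bs(\bi\bff)^l\bi\bk,\qquad\bi=\two-\tfrac\kappa2\one,
\end{equation}
with $\kappa=F(0)$.
\end{theorem}

The proof is in Section~\ref{sec:pfmain}. Note that \eqref{eq:ell} is the $Y$-component of the series given by Proposition~\ref{prop:sys} for the system $(V,Y)$.

\subsection{Time-dependent representations}

We return to the system \eqref{eq:sys}, with any $d$ and constant $g=y$. Choose matrix polynomials $Q_{i,m}$ of degree less than $m$ such that
\begin{equation}\label{eq:dec}
K_i=\sum_{m\ge1}Q_{i,m},\qquad\sum_{m\ge1}\theta_m<\infty,\qquad\theta_m:=\|Q_{1,m}\|_{L^1(0,T)}+\sum_{j\ge2}\|Q_{j,m}\|_{L^2(0,T)}.
\end{equation}
This is always possible. Take polynomials within $2^{-k}$ of the kernels, and place their successive differences at increasing indices $m$ exceeding their degrees. Define finite series by
\[
\bu_0=y\ew,\qquad\bu_n=\sum_{m=1}^n\sum_{i=1}^d(I_i\bu_{n-m})\bm Q_{i,m}.
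\]
By induction, $\bu_n$ involves only words of length at most $n$.

\begin{theorem}\label{thm:td}
For all $K_1\in L^1(0,T)$ and $K_2,\dots,K_d\in L^2(0,T)$, the solution $Y$ has the time-dependent representation
\begin{equation}\label{eq:ellt}
\bell_t=\sum_{n\ge0}\ \sum_{|\wv|\le n}\bu_n^{\wv}\;\wv\shu(\one/t)^{\shu(n-|\wv|)},\qquad t\in(0,T].
\end{equation}
If $\sum_{m>M}\theta_m=O(M^{-\gamma})$ for some $\gamma>0$, then for every $p\ge2$,
\[
\sup_{0<t\le T}\|Y_t-\ev{\bell_t^{\le M}}\|_p=O(M^{-\gamma}).
\]
\end{theorem}

The shuffle in \eqref{eq:ellt} multiplies by $t/t=1$, and only serves to move a word to a higher level. This freedom explains why time-dependent representations impose no condition on the kernels, and why they are not unique. The meaningful question is how fast they can converge.

\begin{corollary}\label{cor:frac}
In \eqref{eq:vol}, let $K_1=K_2=t^{H-1/2}/\Gamma(H+\frac12)$ with $H\in(0,1)\setminus\{\frac12\}$. Take for $Q_{i,m}$ the dyadic blocks of the Legendre expansions of the kernels on $(0,T)$. Then, for every $p\geq2$,
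\[
\sup_{0<t\le T}\|Y_t-\ev{\bell_t^{\le M}}\|_p=O(M^{-2H}).
\]
Conversely, let $t\in(0,T]$ satisfy $a_2+b_2\E[Y_t]\ne0$. There is $c>0$ such that, for all large $M$ and every series $\bu$,
\[
\|Y_t-\ev{\bu^{\le M}}\|_2\ge cM^{-2H}.
\]
\end{corollary}

Both results are proved in Section~\ref{sec:pftd}.

\begin{sqremark}
The rate improves on \cite{AGH} even for the Riemann--Liouville process. The representation given there expands $(1-s/t)^{H-1/2}$ in powers of $s/t$. For $n\geq1$ the coefficients have one sign and are of order $n^{-H-1/2}$. Its squared error is therefore of order $\sum_{n,m\ge M}(nm)^{-H-1/2}/(n+m)\asymp M^{-2H}$, against $M^{-4H}$ here.
\end{sqremark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

\subsection{Convergence of the formal solution}

In this subsection $\bg,\bs,\bff,\bk$ are arbitrary formal series in the letter $\one$, with $\bs,\bk\ne0$, and $\kappa$ is any real number. We index their coefficients as follows:
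\[
\bg=\sum_{j\ge0}g_j\one^j,\qquad\bs=\sum_{j\ge0}s_j\one^{\nu+j},\qquad\bk=\sum_{j\ge0}k_j\one^{\mu+j},\qquad\bff=\sum_{j\ge1}f_j\one^{j-1},\qquad s_0k_0\ne0.
\]

\begin{proposition}\label{prop:dich}
Define $\bell$ by \eqref{eq:ell}. If
\begin{equation}\label{eq:sum}
\bg\in\K_0(T),\quad\bs\in\K_{\mu+1/2}(T),\quad\bk\in\K_{\nu+1/2}(T),\quad\bff\in\K_{\nu+\mu+1}(T),
\end{equation}
then $\bell\in\B_T$. Otherwise, $\sum_n|\ev[T]{\bell^{[n]}}|=\infty$ almost surely.
\end{proposition}

Fix $\lambda\ge\lambda_2$, and write $\|\cdot\|=\|\cdot\|_{\lambda,T}$ and $e_\alpha=e_\alpha(T)$. Put $n_*=\nu+\mu+1$. For $n\ge1$, we split $\bell^{[n_*+n]}=\bm L_n+\bm\Delta_n$, where
\begin{equation}\label{eq:Ln}
\bm L_n=g_{n_*+n}\one^{n_*+n}+s_nk_0\,\one^{\nu+n}\two\one^\mu+s_0k_n\,\one^\nu\two\one^{\mu+n}+s_0f_nk_0\,\one^\nu\two\one^{n-1}\two\one^\mu .
\end{equation}
Its norm is
\[
x_n:=\|\bm L_n\|=|g_{n_*+n}|e_{n_*+n}+\lambda\big(|s_nk_0|+|s_0k_n|\big)e_{n_*+n-1/2}+\lambda^2|s_0f_nk_0|e_{n_*+n-1}.
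\]
So \eqref{eq:sum} holds if and only if $\sum_nx_n<\infty$. We will use the following observation. Multiplying $g_{n_*+j},s_j,k_j,f_j$ by $\zeta^j$ for all $j\geq1$, with $\zeta>0$, multiplies $\bm L_n$ and $\bm\Delta_n$ by $\zeta^n$. It leaves $s_0,k_0,\kappa$ unchanged. We call this a \emph{dilation}.

\begin{lemma}\label{lem:rem}
For all $B\ge1$ and $\varepsilon>0$ there is $C$ with the following property. If $A>0$ and $N\ge1$ satisfy
\begin{equation}\label{eq:H}
x_n\le B(3A/2)^n,\qquad1\le n\le N,
\end{equation}
then
\[
\sum_{n=1}^NA^{-n}\|\bm\Delta_n\|\le C+\varepsilon\sum_{n=1}^NA^{-n}x_n .
\]
\end{lemma}

\begin{proof}
All constants will depend only on $B,\varepsilon,T,\lambda,\nu,\mu,s_0,k_0,\kappa$. By a dilation we may therefore assume that $A=1$. Then \eqref{eq:H} gives
\begin{equation}\label{eq:coef}
|s_j|+|k_j|+|f_j|\le C\,(3/2)^j\,(j+n_*)!\,T^{-j},\qquad1\le j\le N.
\end{equation}

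Expand $\bell-\bg$ into \emph{terms}. A term is specified by an integer $l\geq0$, an index $j_0\ge0$ for $\bs$, indices $j_1,\dots,j_l\ge1$ for the factors $\bff$, an index $j_{l+1}\ge0$ for $\bk$, and a choice of letter in each of the $l+1$ factors $\bi$. Its length is $n_*+\sum_ij_i$. Call a term \emph{principal} if all the chosen letters are $\two$ and exactly one index is non-zero. The principal terms are the last three terms in \eqref{eq:Ln}. We must bound the sum of the norms of the non-principal terms with $1\le\sum_ij_i\le N$, and we group these by their largest index $n\le N$.

Let $\omega(\beta)=e_{n+\beta}/e_n$. Since $e_{\alpha+\beta}/e_\alpha$ is non-increasing in $\alpha$, we have
\[
e_{\alpha+\beta_1+\dots+\beta_k}\le e_\alpha\,\omega(\beta_1)\cdots\omega(\beta_k),\qquad\alpha\ge n,\quad\beta_i\geq0.
\]
In a term with largest index $n$, mark a position where $n$ is attained. Compare the term with the principal term that has the index $n$ in a factor of the same kind ($\bs$, $\bff$ or $\bk$). This principal term has weight at least $n$. So the ratio of the two norms is at most the product of the following numbers:
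\begin{itemize}
\item $|s_j/s_0|\,\omega(j)$ if the factor $\bs$ is unmarked and has index $j$, and likewise $|k_j/k_0|\,\omega(j)$ for $\bk$;
\item $\lambda|f_j|\,\omega(j-\frac12)$ for each unmarked factor $\bff$ with index $j$;
\item $\frac{|\kappa|}{2\lambda}\,\omega(\frac12)$ for each choice of the letter $\one$.
\end{itemize}
Accordingly, set
\[
\eta=\frac{|\kappa|}{2\lambda}\,\omega(\tfrac12)+\sum_{j=1}^n\Big(\big(|s_j/s_0|+|k_j/k_0|\big)\,\omega(j)+\lambda|f_j|\,\omega(j-\tfrac12)\Big).
\]
With $h$ unmarked factors $\bff$, there are at most $h+1$ places for a marked factor $\bff$ and at most $h+2$ letters to choose. The principal term itself corresponds to the empty product. Hence the non-principal terms with largest index $n$ have total norm at most
\begin{equation}\label{eq:group}
x_n\Big((1+\eta)^2\sum_{h\ge0}(h+1)\,\eta^h(1+\eta)^{h+2}-1\Big).
\end{equation}

For $1\le j\le n$, we have $n+1+i\ge2i$ when $i<j$. Together with $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$, this gives
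\[
\omega(j)=\frac{T^j}{(n+1)\cdots(n+j)}\le\frac{T^j}{n\,2^{j-1}(j-1)!},\qquad\omega(j-\tfrac12)\le\sqrt{3n/T}\;\omega(j).
\]
By \eqref{eq:coef},
\[
\eta\le Cn^{-1/2}\sum_{j\ge1}(3/4)^j\,\frac{(j+n_*)!}{(j-1)!}\le C'n^{-1/2}.
\]
So there is $n_0$ such that \eqref{eq:group} is at most $\varepsilon x_n$ for $n_0<n\le N$.

It remains to bound the terms with largest index at most $\min(n_0,N)$. Replace $\bs,\bff,\bk$ by polynomials with indices up to $n_0$, whose coefficients are $|s_0|$, $|k_0|$ and the bounds in \eqref{eq:coef}. Replace $\bi$ by $\two+\frac{|\kappa|}2\one$. The norm of the resulting series $\sum_l\bs(\bi\bff)^l\bi\bk$ dominates the total norm of these terms, and it is finite by Proposition~\ref{prop:alg}.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $G_n=\ev[T]{\bm L_n}$. There are $n_1$ and $C_1$ such that $\P(|G_n|\le\delta x_n)\le C_1\sqrt\delta$ whenever $n\ge n_1$, $x_n>0$ and $\delta>0$.
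\end{lemma}

\begin{proof}
For $n\ge2$, no word in \eqref{eq:Ln} has two adjacent letters $\two$. The four coordinates are thus It\^o integrals, lying in the chaoses of order $0,1,1,2$. For such a word $\wv=\one^{i_0}\two\cdots\two\one^{i_k}$, of weight $\alpha$, the isometry gives
\[
\E\big[(\sig_T^{\wv})^2\big]=\frac{T^{2\alpha}}{(2\alpha)!}\prod_{j=0}^k\binom{2i_j}{i_j}.
\]
By Stirling's formula, this is of exact order $e_\alpha^2$ when one exponent tends to infinity and the others are fixed. The two first-chaos kernels are proportional to $s^{\nu+n}(T-s)^\mu$ and $s^\nu(T-s)^{\mu+n}$. Their correlation tends to $0$, because $s(T-s)\le T^2/4$. Hence $\|G_n\|_2\ge cx_n$ for some $c>0$ and all large $n$, and the Carbery--Wright inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dich}]
If $\sum_nx_n<\infty$, then \eqref{eq:H} holds with $A=1$, a fixed $B$ and every $N$. Lemma~\ref{lem:rem} gives $\|\bell\|<\infty$. As $\lambda\geq\lambda_2$ is arbitrary, $\bell\in\B_T$.

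Now let $\Xi=\sum_n|\ev[T]{\bell^{[n]}}|$, and suppose that $p_0:=\P(\Xi\le\Lambda)>0$ for some $\Lambda<\infty$. We must show that $\sum_nx_n<\infty$. We first claim that for each $B\geq1$ there is $C_B$ such that
\begin{equation}\label{eq:claim}
A\ge1\text{ and \eqref{eq:H}}\quad\Longrightarrow\quad\sum_{n=1}^NA^{-n}x_n\le C_B .
\end{equation}
The indices $n<n_1$ contribute a bounded amount by \eqref{eq:H}. So let $\sum'$ denote the sum over $n_1\le n\le N$, and let $S=\sum'A^{-n}x_n$, which we may assume positive. Choose $\delta$ with $2C_1\sqrt\delta\le p_0/4$. By Lemma~\ref{lem:anti} and Markov's inequality, the indices with $|G_n|\le\delta x_n$ carry half of $S$ or more with probability at most $p_0/4$. Hence
\[
\P\Big({\sum}'A^{-n}|G_n|\le\delta S/2\Big)\le p_0/4 .
\]
Apply Lemma~\ref{lem:rem} with $\varepsilon=p_0\delta/16$. With Proposition~\ref{prop:mom}, it gives
\[
\P\Big({\sum}'A^{-n}|\ev[T]{\bm\Delta_n}|\ge\delta S/4\Big)\le\frac{p_0}4+\frac{4C}{\delta S},
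\]
where $C$ does not depend on $A$ or $N$. Outside these two events we have $\Xi\ge\delta S/4$, since $A\ge1$. If $S>\max(16C/(p_0\delta),\,4\Lambda/\delta)$, we would get $\P(\Xi\le\Lambda)\le3p_0/4$. This is a contradiction, and \eqref{eq:claim} follows.

Next we show that $x_n$ grows at most geometrically. Let $A_N=\max\{1,\max_{n\le N}\frac23x_n^{1/n}\}$, so that \eqref{eq:H} holds with $B=1$ and $A=A_N$. If $A_N>1$ and the inner maximum is attained at $n$, then $A_N^{-n}x_n=(3/2)^n$. By \eqref{eq:claim}, such an $n$ is bounded independently of $N$. So the sequence $(A_N)$ is bounded, and $x_n=O((3/2)^{kn})$ for some integer $k\ge1$.

Finally, \eqref{eq:claim} with $A=(3/2)^{k-1}$ gives $\sum_n(3/2)^{-(k-1)n}x_n<\infty$. In particular $x_n=O((3/2)^{(k-1)n})$. After $k$ such steps we obtain $\sum_nx_n<\infty$.
\end{proof}

\begin{sqremark}\label{rem:CH}
Let $R_*$ be the smallest radius of convergence of the four Taylor series. By Proposition~\ref{prop:dich} and a dilation, $\sum_n\zeta^n|\ev[T]{\bell^{[n]}}|$ is almost surely finite if $\zeta T<R_*$, and almost surely infinite if $\zeta T>R_*$. Using rational $\zeta$, we get $\limsup_n|\ev[T]{\bell^{[n]}}|^{1/n}=T/R_*$ almost surely.
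\end{sqremark}

\subsection{Sufficiency}

Case (\textbf{a}) is immediate. In case (\textbf{b}), $\bell\in\B_T$ by Proposition~\ref{prop:dich}. For $T'<T$ all four data belong to $\K_0(T')$, so Proposition~\ref{prop:sys} gives $Y_t=\ev{\bell}$ for $t<T$. Both sides are continuous in $L^2(\P)$ on $[0,T]$, so they agree at $T$ as well. Uniqueness is Theorem~\ref{thm:id}.

\subsection{Necessity}

Suppose that some series $\bell$ represents $Y$ on $[0,T]$. Iterating \eqref{eq:gen} gives the chaos expansion $Y_t=g(t)+\sum_{k\ge1}Y_t^k$, where $Y^k_t$ has the kernel
\begin{equation}\label{eq:kernel}
\sigma(t_1)F(t_2-t_1)\cdots F(t_k-t_{k-1})K(t-t_k),\qquad t_1<\dots<t_k<t.
\end{equation}
Thus $\E[(Y^k_t)^2]=(\sigma^2*(F^2)^{*(k-1)}*K^2)(t)$. Hence $U_k(t)=\sup_{s\le t}\|Y_s^k\|_2$ satisfies
\begin{equation}\label{eq:U}
U_{k+1}(t)\le\|F\|_{L^2(0,t)}\,U_k(t),\qquad k\ge1.
\end{equation}

\medskip
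\noindent\textbf{Step 1: an expansion in $L^2$.} We claim that, for every $N\ge1$,
\begin{equation}\label{eq:L2}
\|Y_t-\ev{\bell^{<N}}\|_2=O(t^{N/2}),\qquad t\downarrow0.
\end{equation}
Let $D_s=Y_s-\ev[s]{\bell^{<N}}$ and $m(t)=\sup_{s\le t}\|D_s\|_2$. Take $t\le T/64^2$ so small that $\|F\|_{L^2(0,t)}\le\frac12$. The chaos components of $D_s$ of order $k\ge N$ are the $Y^k_s$. So $U_N(t)\le m(t)$, and \eqref{eq:U} and hypercontractivity give, for $s\le t$,
\[
\|D_s\|_4\le\Big(\sum_{k\le N}3^{k/2}+\sum_{k>N}3^{k/2}2^{N-k}\Big)m(t)=C_N\,m(t).
\]
If $m(t)>0$, choose $s\in(0,t]$ with $\|D_s\|_2\ge m(t)/2$. By the Paley--Zygmund inequality, $\P(|D_s|\ge m(t)/4)\ge c_N$, where $c_N>0$ depends only on $N$. By Lemma~\ref{lem:abel}, there is $C$, independent of $s$ and $t$, with $\P(|D_s|>Cs^{N/2})<c_N$. Therefore $m(t)\le4Ct^{N/2}$, which proves \eqref{eq:L2}.

\medskip
\noindent\textbf{Step 2: expansions of the chaos kernels.} Say that a function $h$ of $k$ positive variables \emph{has the expansion} $\pi$, a formal power series, if for every $N$ and all sufficiently large $n$,
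\[
\|h-\pi^{\le n}\|_{L^2((0,\tau)^k)}=O(\tau^N),\qquad\tau\downarrow0.
\]
Here $\pi^{\le n}$ is the truncation at degree $n$. Call $h$ \emph{flat} if it has the expansion $0$.

Recall that the $k$-th chaos kernel of $\sig^{\wv}_t$ is a homogeneous polynomial of degree $\alpha(\wv)-k/2$ in the $k+1$ gaps. Only finitely many words have a given weight. So summing these polynomials with the coefficients $\bell^{\wv}$ defines a formal power series $\pi_k$, and words of length at least $N$ affect it only in degrees at least $(N-k)/2$. Project \eqref{eq:L2} on the chaos of order $k\le2$, square, and integrate over $t\in(0,3\tau)$. In the gap variables, the domain of integration contains $(0,\tau)^{k+1}$. By \eqref{eq:kernel}, the functions
\[
g,\qquad\sigma\otimes K,\qquad\sigma\otimes F\otimes K
\]
have the expansions $\pi_0,\pi_1,\pi_2$. Let $\bg$ be the series attached to $\pi_0$.

In the next two steps we use the norm $\|X\|_{(\tau)}^2=\int_0^\tau\E[X_t^2]\dd t$. The isometry and Fubini's theorem give, for $h\in L^2(0,T)$,
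\begin{equation}\label{eq:young}
\Big\|\int_0^\cdot h(\cdot-s)X_s\dd W_s\Big\|_{(\tau)}\le\|h\|_{L^2(0,\tau)}\|X\|_{(\tau)}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the case $\pi_1=0$.} By \eqref{eq:young}, for small $\tau$,
\[
\|Y-g\|_{(\tau)}\le2\,\|K\|_{L^2(0,\tau)}\|\sigma\|_{L^2(0,\tau)}=2\,\|\sigma\otimes K\|_{L^2((0,\tau)^2)},
\]
which is $O(\tau^N)$ for all $N$. With \eqref{eq:L2}, we get $\|\ev[]{\bell^{<N}-\bg^{<N}}\|_{(\tau)}=O(\tau^{N/2})$ for all $N$. So $\bell=\bg$ by Lemma~\ref{lem:finite}. Thus $Y$ is deterministic and equal to $g$, and absolute convergence at time $T$ means that $g\in\K_0(T)$. This is case (\textbf{a}).

\medskip
\noindent\textbf{Step 4: the case $\pi_1\ne0$.} By Lemma~\ref{lem:factor}, $\sigma$ and $K$ have non-zero expansions. If $\pi_2\ne0$, the same lemma gives an expansion of $F$. If $\pi_2=0$, then $F$ is flat, because the norm of $\sigma\otimes K$ on $(0,\tau)^2$ is at least a constant times a power of $\tau$. We have now obtained four formal series $\bg,\bs,\bff,\bk$. Let $\bell_*$ be given by \eqref{eq:ell}, with $\kappa$ the constant term of $\bff$.

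Fix $N\geq1$. Let $(V',Y')$ solve \eqref{eq:gen} with the four data replaced by their expansions, truncated below degree $N$. Each of the data changes by $O(\tau^N)$ in $L^2(0,\tau)$. By \eqref{eq:young}, first $\|V-V'\|_{(\tau)}$ and then $\|Y-Y'\|_{(\tau)}$ are $O(\tau^N)$. By Proposition~\ref{prop:sys}, $Y'$ is represented by an element of $\B_T$, and this element agrees with $\bell_*$ on words of length less than $N$. So \eqref{eq:tail} and \eqref{eq:L2} give
\[
\|\ev[]{\bell^{<N}-\bell_*^{<N}}\|_{(\tau)}=O(\tau^{N/2}).
\]
By Lemma~\ref{lem:finite}, $\bell=\bell_*$. Since $\bell$ converges absolutely at time $T$, Proposition~\ref{prop:dich} shows that the four formal series satisfy \eqref{eq:sum}.

\medskip
\noindent\textbf{Step 5: identification of the data.} Let $\tilde g,\tilde\sigma,\tilde F,\tilde K$ be the sums of these four Taylor series on $[0,T)$. By Proposition~\ref{prop:sys}, on each $[0,T']$ with $T'<T$, the solution with these data is $\ev[]{\bell}=Y$. Comparing chaos kernels, we get $g=\tilde g$ and
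\[
\sigma(s)K(u)=\tilde\sigma(s)\tilde K(u)\qquad\text{for a.e. }(s,u)\text{ with }s+u<T.
\]
Multiply by $\tilde K(u)$, integrate over $u\in(0,\delta)$, divide by $\|\tilde K\|^2_{L^2(0,\delta)}$, and let $\delta\downarrow0$. Since $K-\tilde K$ is flat and $\tilde K$ is not, we obtain $\sigma=\tilde\sigma$ a.e.\ on $(0,T)$. The zeros of $\tilde\sigma$ and $\tilde K$ are isolated. Hence $K=\tilde K$ a.e., and then the second chaos kernel gives $F=\tilde F$ a.e. This is case (\textbf{b}), and the proof is complete.\qed

\section{Proofs of Theorems~\ref{thm:vol} and \ref{thm:del}}\label{sec:pfvol}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Under \eqref{eq:condvol}, Proposition~\ref{prop:sys} applies to $(1,Y)$. Its second component reads
\[
\bell=y\ew+(a_1\ew+b_1\bell)\one\bk_1+(a_2\ew+b_2\bell)\bi\bk_2=\bp+\bell\bq .
\]
This proves sufficiency and the formula. Uniqueness is Theorem~\ref{thm:id}.

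For the converse, note that the formal version of \eqref{eq:redvol} is
\begin{equation}\label{eq:formal}
\ew+b_1\one\br=(\ew-b_1\one\bk_1)^{-1},\qquad\br=(\ew+b_1\one\br)\bk_1,\qquad\bg=y\ew+c_1\one\br,\qquad\bk=(\ew+b_1\one\br)\bk_2 .
\end{equation}
Since $c_1\ne0$, the rules for the spaces $\K_\theta$ show that, for every $t>0$,
\begin{equation}\label{eq:equiv}
\bk_1\in\K_1(t)\text{ and }\bk_2\in\K_{1/2}(t)\quad\Longleftrightarrow\quad\bg\in\K_0(t)\text{ and }\bk\in\K_{1/2}(t).
\end{equation}

Suppose that $Y$ has a representation on $[0,T]$. By Theorem~\ref{thm:main}, $g\in\K_0(T)$, and so $r=g'/c_1\in\K_1(T)$. Also $\sigma(0)=c_2\ne0$. In case (\textbf{b}) this means that $\nu=0$, so $K\in\K_{1/2}(T)$. In case (\textbf{a}) we have $\sigma^2*K^2=0$ on $[0,T]$, so $K=0$ a.e.\ and the same conclusion holds. Define $\bk_1$ and $\bk_2$ from $\br$ and $\bk$ by \eqref{eq:formal}. They belong to $\K_1(T)$ and $\K_{1/2}(T)$ by \eqref{eq:equiv}. Their sums solve the Volterra equations of the second kind $X+b_1r*X=r$ and $X+b_1r*X=K$ on $(0,T)$. So do $K_1$ and $K_2$, and uniqueness gives \eqref{eq:condvol}.

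Finally, let the kernels be analytic at $0$. By \eqref{eq:equiv}, $R$ is the smaller radius of convergence of $g$ and $K$, and the radii of $\sigma$ and $F$ are at least $R$. By Theorem~\ref{thm:id} on a small interval, $\bell$ coincides with the series \eqref{eq:ell}. If $\bk\ne0$, then \eqref{eq:CH} follows from Remark~\ref{rem:CH}. If $\bk=0$, then $\bell=\bg$, and \eqref{eq:CH} is the Cauchy--Hadamard formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
In \eqref{eq:reddel} we have $K(0)=1$ and $\sigma(0)=a_2+b_2z\ne0$. So $Z$ is not deterministic, and $\nu=\mu=0$. By Theorem~\ref{thm:main}, a representation exists if and only if
\begin{equation}\label{eq:conddel}
g\in\K_0(T),\qquad\sigma,\rho\in\K_{1/2}(T),\qquad F\in\K_1(T).
\end{equation}
The formal version of \eqref{eq:reddel} is
\[
\bm\rho^{-1}=\ew-b_1\one-\one\one\bk_1,\quad\bg=(z\ew+a_1\one)\bm\rho,\quad\bs=a_2\ew+(b_2\ew+\one\bk_2)\bg,\quad\bff=(b_2\ew+\one\bk_2)\bm\rho .
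\]
If $K_1\in\K_2(T)$ and $K_2\in\K_{3/2}(T)$, then $\rho,g\in\K_0(T)$ and $\sigma,F\in\K_{1/2}(T)$. So \eqref{eq:conddel} holds.

Conversely, assume \eqref{eq:conddel}. Since $z\ne0$, both $\bg$ and $\bm\rho$ are invertible elements of $\K_0(T)$. The first and third identities therefore define series $\bk_1\in\K_2(T)$ and $\bk_2\in\K_{3/2}(T)$. Their sums satisfy $\tilde K_1*\rho=K_1*\rho$ and $\tilde K_2*g=K_2*g$ on $[0,T)$. As $\rho,g\in C^1$ and $\rho(0)g(0)\ne0$, differentiation gives equations of the second kind. Hence $K_i=\tilde K_i$ a.e.

To identify $\bell$, apply Proposition~\ref{prop:sys} to $(1,Z,K_1*Z,K_2*Z)$ on a shorter interval, and use Theorem~\ref{thm:id}. The last two components are $\bell\one\bk_1$ and $\bell\one\bk_2$, and the second one reads
\[
\bell=z\ew+(a_1\ew+b_1\bell+\bell\one\bk_1)\one+(a_2\ew+b_2\bell+\bell\one\bk_2)\bi=\bp+\bell\bq .\qedhere
\]
\end{proof}

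\section{Proofs of Theorem~\ref{thm:td} and Corollary~\ref{cor:frac}}\label{sec:pftd}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Let $\mathcal T_m$ be the integral operator in \eqref{eq:sys} with kernels $Q_{i,m}$. Let $\vartheta_m\le B_p\theta_m$ be the bound \eqref{eq:contr} for its norm. By dominated convergence, we can choose $\beta$ so that $\sum_m\vartheta_m\le\frac12$. The shuffle identity gives $\ev{\bell_t^{[n]}}=\ev{\bu_n}$, and \eqref{eq:ito} gives
\[
\ev[]{\bu_n}=\sum_{l\ge1}\ \sum_{m_1+\dots+m_l=n}\mathcal T_{m_l}\cdots\mathcal T_{m_1}y,\qquad n\ge1.
\]
So $\sum_n\ev[]{\bu_n}$ is a rearrangement of the absolutely convergent Neumann series $\sum_l(\sum_m\mathcal T_m)^ly=Y$. In particular $\sum_n\|\ev{\bu_n}\|_p<\infty$, which gives almost sure absolute convergence for each $t$.

If $m_1+\dots+m_l>M$, then some $m_i$ exceeds $M/l$. Under the assumption on the tail of $(\theta_m)$, we have $\sum_{m>x}\vartheta_m\le Cx^{-\gamma}$ for all real $x>0$. The truncation error is therefore at most
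\[
e^{\beta T}|y|\sum_{l\ge1}l\,2^{1-l}\sum_{m>M/l}\vartheta_m\le C'M^{-\gamma}\sum_{l\ge1}l^{1+\gamma}2^{-l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frac}]
Let $\Pi_M$ be the orthogonal projection onto polynomials of degree less than $M$. The classical Gram determinant formula \cite[Section 4.2]{BE} gives, for $\gamma=H-\frac12$,
\begin{equation}\label{eq:muntz}
\|x^\gamma-\Pi_Mx^\gamma\|_{L^2(0,1)}=\frac1{\sqrt{2\gamma+1}}\prod_{j=0}^{M-1}\frac{|\gamma-j|}{\gamma+j+1}\asymp M^{-2H}.
\end{equation}
The dyadic blocks are obtained by applying $\Pi_1$ to the kernel for $m=1$, and $\Pi_m-\Pi_{m/2}$ for $m=2,4,8,\dots$; the other $Q_{i,m}$ vanish. By \eqref{eq:muntz}, $\sum_{m>M}\theta_m=O(M^{-2H})$. Theorem~\ref{thm:td} gives the upper bound.

For the lower bound, the first chaos kernel of $\ev{\bu^{\le M}}$ is a polynomial in $s$ of degree less than $M$. That of $Y_t$ is $\sigma(s)K(t-s)$. So it suffices to bound from below the distance of this function to such polynomials in $L^2(0,t)$. Put $\xi=H+\frac12$. In \eqref{eq:redvol} we have
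\[
K=r=\sum_{j\ge1}b_1^{j-1}e_{j\xi-1},\qquad g=y+c_1\sum_{j\ge1}b_1^{j-1}e_{j\xi},\qquad\sigma(t)=a_2+b_2\E[Y_t]\ne0 .
\]
With $u=t-s$, write $\sigma(s)K(u)=\sigma(t)e_{\xi-1}(u)+h(s)$. By \eqref{eq:muntz}, the first term is at distance of order $M^{-2H}$ from the polynomials. It remains to show that $\|h-\Pi_Mh\|_{L^2(0,t)}=o(M^{-2H})$.

We have $h=(\sigma(s)-\sigma(t))e_{\xi-1}(u)+\sigma(s)(K-e_{\xi-1})(u)$. The series above show that $h$ is continuous on $[0,t]$ and smooth inside, with
\[
|h'(s)|+su\,|h''(s)|\le C\big(s^{\xi-1}+u^{\xi-1}+u^{2\xi-2}\big).
\]
Let $h_n$ be the coefficients of $h$ in the orthonormal Legendre basis of $L^2(0,t)$. The basis elements are eigenfunctions of $\phi\mapsto-(su\,\phi')'$, with eigenvalues $n(n+1)$. Since $su\,h'$ vanishes at both ends, integration by parts and Bessel's inequality give
\[
\sum_nn(n+1)h_n^2\le\int_0^tsu\,(h')^2\dd s,\qquad\sum_nn^2(n+1)^2h_n^2\le\int_0^t\big((su\,h')'\big)^2\dd s .
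\]
If $H<\frac12$, the first integral is finite because $\xi>\frac12$, so $\|h-\Pi_Mh\|_{L^2}=O(M^{-1})$. If $H>\frac12$, the second integrand is bounded, so $\|h-\Pi_Mh\|_{L^2}=O(M^{-2})$. In both cases the bound is $o(M^{-2H})$.
\end{proof}

\appendix
\section{Expansions of tensor products}

We use the notion of expansion from Step 2 of Section~\ref{sec:pfmain}.

\begin{lemma}\label{lem:factor}
Let $h_1$ and $h_2$ be square-integrable functions of $k$ and $l$ positive variables near $0$. If $h_1\otimes h_2$ has a non-zero expansion, then $h_1$ and $h_2$ have non-zero expansions.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $h_1$. Let $\pi(x,y)$ be the expansion. Choose a multi-index $\beta$ such that the coefficient $P(x)$ of $y^\beta$ is non-zero, and let $a$ be the lowest degree in $P$. Write $\|\cdot\|_\tau$ for the norm of $L^2((0,\tau)^k)$ and put $b=a+k/2$.

Fix $N\geq1$. Take $n\ge a+|\beta|$ so large that $\pi^{\le n}$ approximates $h_1\otimes h_2$ to the order $\tau^{N+b+|\beta|+l/2}$. Choose a polynomial $\psi$ such that $\int_{(0,1)^l}\psi(y)y^\gamma\dd y=\mathbf 1_{\{\gamma=\beta\}}$ for all $|\gamma|\le n$. Set
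\[
c(\tau)=\tau^{-|\beta|-l}\int_{(0,\tau)^l}\psi(y/\tau)h_2(y)\dd y,\qquad P_n=P^{\le n-|\beta|}.
\]
The Cauchy--Schwarz inequality gives $\|c(\tau)h_1-P_n\|_\tau=O(\tau^{N+b})$, whereas $\|P_n\|_{\tau/2}\asymp\tau^b$. So $c(\tau)\ne0$ for small $\tau$. Comparing the estimates for $\tau$ and $\tau/2$ on $(0,\tau/2)^k$, we obtain
\[
c(\tau/2)/c(\tau)=1+O(\tau^N).
\]
Along $\tau=2^{-j}$ we thus have $c(\tau)=c\,(1+O(\tau^N))$ for some $c\ne0$. It follows that $\|ch_1-P_n\|_\tau=O(\tau^{N+b})$, first for dyadic $\tau$ and then, by monotonicity, for all small $\tau$. The constant $c$ does not depend on $N$ or $n$, since it is determined by $\|ch_1-P^{\le a}\|_\tau=o(\tau^b)$. Hence $h_1$ has the expansion $P/c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AASaffine} E.~Abi Jaber, E.~Attal and D.~Sotnikov. Affine structure of the Brownian signature. arXiv:2606.29622, 2026.

\bibitem{AAScontrol} E.~Abi Jaber, E.~Attal and D.~Sotnikov. Stochastic control with signatures via Riccati equations on the tensor algebra. arXiv:2607.03986, 2026.

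\bibitem{ABPR} E.~Abi Jaber, D.~Bastide, R.~P\'echeul and C.~Rey. Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087, 2026.

\bibitem{AGH} E.~Abi Jaber, L.-A.~G\'erard and Y.~Huang. Path-dependent processes from signatures. arXiv:2407.04956, 2024.

\bibitem{BBRRT} P.~Bank, C.~Bayer, M.~Rauscher, M.~Rodrigues and N.~Tapia. Signature representations of certain BSDEs. arXiv:2611.17175, 2026.

\bibitem{BA} G.~Ben Arous. Flots et s\'eries de Taylor stochastiques. \emph{Probab. Theory Related Fields}, 81:29--77, 1989.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{BJA} A.~Bourdon, B.~Jourdain and H.~Andr\`es. Linear independence properties of the signature components of time-augmented stochastic processes. arXiv:2601.10545, 2026.

\bibitem{CW} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 8:233--248, 2001.

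\bibitem{CP} M.~Ceylan and D.~J.~Pr\"omel. Global universal approximation with Brownian signatures. Preprint, 2025.

\bibitem{CHPP} C.~Cuchiero, P.~P.~Hager, J.~Pachschw\"oll and L.~Pelizzari. Stochastic Taylor expansions for Volterra equations and their geometry. arXiv:2611.33047, 2026.

\bibitem{Fli} M.~Fliess. Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives. \emph{Bull. Soc. Math. France}, 109:3--40, 1981.

\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{HHPT} P.~P.~Hager, F.~N.~Harang, L.~Pelizzari and S.~Tindel. The Volterra signature. arXiv:2603.04525, 2026.

\bibitem{Ham} Y.~Hamaguchi. Variation of constants formulae for forward and backward stochastic Volterra integral equations. arXiv:2112.01277, 2021.

\bibitem{HSSWZ} B.~Horvath, W.~Su, W.~Su, B.~Wang and R.~Zhang. How fast do signatures learn? Statistical theory and applications for path regression. arXiv:2607.17865, 2026.

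\bibitem{Jan} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Ryb} K.~A.~Rybakov. Spectral representation and simulation of fractional Brownian motion. arXiv:2412.12207, 2024.

\end{thebibliography}

\end{document}
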